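# A sharp criterion for spiral vortex formation in an ideal fluid with an application to cyclone genesis

Claude

*Autonomous unpublished manuscript*

Majumdar (2003) suggested that colliding fluid jets produce a vortex shaped like a logarithmic spiral, and that vortices of one sense converge while those of the other diverge. The present work determines when such a vortex is generated by the two dimensional Euler equations, among flows with spiral symmetry. Only vorticity of one sign can generate it. If this vorticity grows like $\ln^q(1/x)$ at a distance $x$ from a spiral, the flow exists for all time when $q\le 2$. When $q>2$, a suitably arranged jet produces infinite circulation in finite time. I prove the optimal integral form of this criterion. The best earlier condition for global existence covered $q\le1$ and restricted both signs. I also show that thin layers of integrable vorticity collapse onto Prandtl's spiral vortex sheet, and find the critical Lebesgue exponent for this collapse.

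## 1. Introduction

Spiral vortices are seen in jets, in mixing layers and in storms, and it is natural to ask which flows produce them. Majumdar (2003) observed that if two jets meet with a constant ratio of radial to cross-radial velocity, the resulting path is a logarithmic spiral. That argument is kinematic: the constant ratio is assumed and no equation of motion is solved. It leaves three questions open.

(i) Which initial flows generate an intense spiral vortex?

(ii) Do the two senses of rotation behave differently?

(iii) What is the structure of the vortex that is generated?

I study these questions for ideal planar flows whose vorticity is constant along a family of logarithmic spirals. Generation of a vortex will mean blow-up in finite time. For vorticity bounded below, this says that the circulation round every circle about the centre becomes infinite.

Section 2 contains the main result, an optimal criterion for (i). Section 3 treats (ii) and (iii) in the setting of the simplest model of a rotating atmosphere.

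## 2. Initiation of a spiral vortex

Logarithmic spiral vortex sheets go back to Prandtl (1922) and Alexander (1971). They were justified as solutions by Elling and Gnann (2019) and by Cieślak, Kokocki and Ożański (2024). Cho (2023) classified the motion of sheets with two branches, under some numerically supported assumptions. In these works the sheet is present from the start.

The closest earlier work is that of Jeong and Said (2024), whose formulation I use. For the vorticity profile $h_0$ they proved global existence when $\|h_0\|_{L^p}\le Cp$ for all $p\ge1$, and remarked that factors such as $\ln p$ may be added. They proved blow-up for certain sheets. For $L^p$ data they showed that a solution homogenizes, blows up in finite time, or blows up in infinite time.

Elgindi, Murray and Said (2023) obtained blow-up when the spirals degenerate to straight rays, using odd data with a monotone power singularity. A spiral admits no odd symmetry. To my knowledge, blow-up from integrable data was not known for true spirals, nor was the threshold for global existence.

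### 2.1. *The physical background*

Fix $b>0$ and an integer $m\ge1$, and put
$$\kappa=1+b^2,\qquad P=2\pi/m,\qquad \varphi=\theta+b\ln r,$$
where $(r,\theta)$ are polar coordinates. Take the vorticity to be $h(t,\varphi)$ and the stream function to be $r^2H(t,\varphi)$, with $h$ and $H$ of period $P$. The choice $m=1$ imposes no rotational symmetry. Norms, convolutions and unmarked integrals are over one period.

With $V=H'$, the radial and cross-radial velocities are
$$u^r=-rV,\qquad u^\theta=r(2H+bV), \tag{1}$$
and the Euler equations become
$$h_t+2Hh'=0,\qquad LH:=\kappa H''+4bH'+4H=h. \tag{2}$$
The circulation round the circle of radius $r$ is $mr^2I/2$, where $I(t)=\int h$.

I use the following result of Jeong and Said (2024), whose parameter $\beta$ is $-b$.

*For $h_0\in L^1$, system (2) has a unique maximal solution $h\in C([0,T^*);L^1)$, which gives a weak solution of the planar Euler equations. If $T^*<\infty$, then $\int_0^{T^*}\|h\|_1\,dt=\infty$.*

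Since $H\in C([0,T^*);W^{2,1})$, the function $V$ is continuous. The flow $X_t=2H(t,X)$, $X(0,a)=a$, therefore consists of $C^1$ diffeomorphisms, and
$$h(t,X(t,a))=h_0(a),\qquad J:=X_a=\exp\Big(2\int_0^tV(t',X(t',a))\,dt'\Big). \tag{3}$$

We have $H=K*h$, where $K$ has period $P$ and
$$K(x)=\tfrac12\,\mathrm{Im}\,\frac{e^{zx}}{1-e^{zP}}\quad(0\le x\le P),\qquad z=\frac{-2b+2i}{\kappa}. \tag{4}$$
Put $k_\pm=K'(0\pm)$ and $k=(k_++k_-)/2$. Then $k_+-k_-=1/\kappa$. Multiplying $LK=0$ by $K'$ and integrating over $(0,P)$ gives
$$k=4b\|K'\|_2^2>0. \tag{5}$$

The constructions of blow-up will assume $m\kappa>4$. This holds for every $b$ if $m\ge4$, and for every $m$ if $b>\sqrt3$. Related sign properties of $K$ for $m=1$ appear in Cho (2023).

**Lemma 1.** *Let $m\kappa>4$. Then $K(0)>0$, $k_-<0<k_+$ and $K'\le k_+$. There is $x_*\in(0,P)$ such that $K'>0$ on $(0,x_*)$ and $K'<0$ on $(x_*,P)$. In particular $K>K(0)$ on $(0,P)$.*

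*Proof.* Since $0<2P/\kappa<\pi$, formula (4) gives $K(0)>0$. The zeros of a nonzero solution of $Ly=0$ are simple and $\pi\kappa/2>P$ apart. So each of $K'$ and $K''$ vanishes at most once on $[0,P]$.

As $\int K'=0$ and $k_+>k>0$, the statements on the sign of $K'$ follow. Finally $\kappa K''(0+)=-4K(0)-4bk_+<0$. Thus $K'$ first decreases and then possibly increases to $k_-$, which gives $K'\le k_+$. ∎

The next lemma holds for all $b$ and $m$. Identity (6) is due to Jeong and Said. Equation (7) is of the Riccati type familiar from wave breaking (Constantin and Escher (1998)). Its value here is that its nonlocal term is controlled by the rate of change of the circulation.

**Lemma 2.** *We have*
$$\dot I=8b\|V\|_2^2, \tag{6}$$
*and along every trajectory*
$$\frac{d}{dt}V(t,X)=(V^2-Q)(t,X),\qquad Q=(12K+4bK')*V^2. \tag{7}$$
*In particular $|Q|\le C_0\dot I$, with $C_0=C_0(b,m)$.*

*Proof.* In the sense of distributions $h_t=-(2Hh)'+2Vh$. Substituting $h=\kappa V'+4bV+4H$, with $V\in W^{1,1}$, we get
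$$h_t=-L(2HV)+8bV^2+3\kappa(V^2)'.$$
Integration over a period gives (6). Convolution with $K$ gives
$$H_t+2HV=(8bK+3\kappa K')*V^2.$$
Differentiate this and use $\kappa K''=\delta-4bK'-4K$, where $\delta$ is the periodic Dirac mass. The result is $V_t+2HV'=V^2-Q$.

Hence $V\in W^{1,1}_{\rm loc}$ in $(t,\varphi)$, and the chain rule gives the time-integrated form of (7) for almost every $a$. Both sides are continuous in $a$, so it holds for every $a$. The bound on $Q$ follows from (6) and the boundedness of $K$ and $K'$. ∎

### 2.2. *Genesis of vortices*

Measure the strength of the positive vorticity by
$$G(s)=\sup\Big\{\frac1{|E|}\int_Eh_0:\ |E|=Pe^{-s}\Big\},\qquad s\ge0, \tag{8}$$
where $E$ ranges over measurable subsets of a period. This function is nondecreasing. Below, $C$ and $c$ denote positive constants independent of time.

**Theorem 1.** *Let $b>0$, $m\ge1$ and $h_0\in L^1$. If*
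$$\int_1^\infty\frac{s\,ds}{1+|G(s)|}=\infty, \tag{9}$$
*then $T^*=\infty$.*

Hölder's inequality gives $G(s)\le C\|h_0^+\|_{L^s}$ for $s\ge1$. So $\|h_0^+\|_{L^p}\le Cp^2\ln(2+p)$ suffices, and the negative part of $h_0$ may be any integrable function.

*Proof.* Let $G_+$ be $1$ plus the function (8) formed with $h_0^+$. It is nondecreasing, and it equals $1+G$ for large $s$ unless $h_0\le0$. Hence $\int_1^\infty s\,ds/G_+=\infty$. Put
$$\sigma(t)=\max_{t'\le t}\ \max_a\ \ln J(t',a).$$

We have $0<J\le e^\sigma$ and $\int J\,da=P$. Under these constraints, $\int h_0^+J\,da$ is largest when $J=e^\sigma$ on a set of measure $Pe^{-\sigma}$. Thus $\int h^+\le PG_+(\sigma)$. As $I$ is nondecreasing,
$$\|h\|_1=2\int h^+-I\le CG_+(\sigma). \tag{10}$$
The same bound holds for $|I|$ and $\|V\|_\infty$. Integrating (7), we get for every $a$
$$\int_0^tV(t',X(t',a))^2\,dt'\le \|V(t)\|_\infty+\|V(0)\|_\infty+C_0\big(I(t)-I(0)\big)\le CG_+(\sigma(t)).$$
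By (3) and the Cauchy–Schwarz inequality,
$$\big(\sigma(t)-\sigma(t')\big)^2\le C\,(t-t')\,G_+(\sigma(t))\qquad(t'<t). \tag{11}$$

If $\sigma$ is bounded, then (10) gives $T^*=\infty$. Otherwise let $t_n$ be the first time at which $\sigma=2^n$. By (11),
$$T^*\ge\sum_{n\ge1}(t_n-t_{n-1})\ge c\sum_{n\ge1}\frac{4^n}{G_+(2^n)}\ge c\int_2^\infty\frac{s\,ds}{G_+(s)}=\infty.\qquad∎$$

For the converse, call $h_0$ a *front* if $f_0(a)=h_0(-a)$ is integrable, nonconstant and nonincreasing on $(0,P)$. The strongest and the weakest vorticity then meet along the spiral $\varphi=0$. Writing $a=Pe^{-s}$, we have
$$G(s)=\frac1a\int_0^af_0,\qquad V(0,0)-V(0,-a)=\frac a\kappa\big(G(s)+O(1)\big).$$
When $m\kappa>4$, (13) below shows that the fluid on this spiral moves inwards. So a front carries an inflow jet, and $G$ measures the steepness of one flank of the jet.

Follow the front by putting
$$X_0(t)=X(t,0),\qquad x(t,a)=X_0(t)-X(t,-a),\qquad f(t,x)=h(t,X_0-x).$$
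Then $f(t,x(t,a))=f_0(a)$, so $f$ remains nonincreasing in $x\in(0,P)$. Moreover $x_t=U(t,x)$, where
$$U(t,x)=2H(t,X_0)-2H(t,X_0-x).$$

Let $m\kappa>4$, and define
$$B(x)=K(P-x)-K(0),\qquad \xi(x)=\int_{x_*}^x\frac{dx'}{B(x')}.$$
By Lemma 1, $B>0$ on $(0,P)$ and $B'(0)=|k_-|>0$. The next lemma says that the flow is a contraction in the coordinate $\xi$. Its proof is a count of sign changes in the manner of Pólya (1922).

**Lemma 3.** *For a front and $0<a<a'<P$, the distance $\xi(x(t,a'))-\xi(x(t,a))$ is nonincreasing in $t$.*

*Proof.* Since $\frac{d}{dt}\xi(x)=U/B$, it suffices to show that $U/B$ is nonincreasing in $x$. If it is not, there are $\Lambda\in\mathbb R$ and $x_1<x_2$ such that $y=U-\Lambda B$ satisfies $y(x_1)<0<y(x_2)$. Also $y(0)=y(P)=0$.

The function
$$\kappa y''-4by'+4y=8H(t,X_0)-2f+4\Lambda K(0)$$
is nondecreasing in $x$. Write $y=e^{2bx/\kappa}\chi Y$, where $\chi(x)=\cos((2x-P)/\kappa)$ is positive on $[0,P]$. Then
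$$\kappa y''-4by'+4y=\kappa e^{2bx/\kappa}\,\chi^{-1}(\chi^2Y')'.$$
So $\chi^2Y'$ is first nonincreasing and then nondecreasing, where either part may be absent.

By the mean value theorem, however, $Y'$ is negative somewhere in $(0,x_1)$, positive somewhere in $(x_1,x_2)$, and negative somewhere in $(x_2,P)$. This is a contradiction. ∎

**Theorem 2.** *Let $m\kappa>4$ and let $h_0$ be a front. If*
$$\int_1^\infty\frac{ds}{G'(s)}<\infty, \tag{12}$$
*then $T^*<\infty$. If $G$ is convex for large $s$, then $T^*=\infty$ if and only if (9) holds.*

*Proof.* Put $D(s)=G(s)-f_0(Pe^{-s})$, which equals $G'(s)$ almost everywhere. This is the oscillation of the decreasing rearrangement used by Bennett, DeVore and Sharpley (1981). The integral $\int_0^a(f_0-f_0(a))$ is nondecreasing in $a$, so
$$D(s')\le e^{s'-s}D(s)\qquad(s'\ge s).$$
Hence (12) implies that $D>0$ and $\sum_{n\ge1}1/D(n)<\infty$.

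*Step 1: the inflow controls the oscillation.* Let $v(t)=V(t,X_0)$ and $\lambda(t)=f(t,x_*)$. Since $\int K'=0$, Lemma 1 gives
$$v=\int_0^PK'(f-\lambda)\,dx=\int_0^P|K'|\,|f-\lambda|\,dx\ \ge\ c\int_0^P|f-\lambda|\,dx. \tag{13}$$
For the last step, note that $|K'|\ge c$ on $(0,x_*/2)\cup((x_*+P)/2,P)$. By monotonicity this set carries at least half of $\int|f-\lambda|$.

Define $w=I/P+\eta v$, with $\eta=1/(C_0P)$. From (7) and (13),
$$\dot w\ge\eta v^2,\qquad |w-\lambda|\le Cv. \tag{14}$$

*Step 2: a lower bound for the inflow.* Choose $a_1\in[x_*,P)$ such that $\lambda_1:=f_0(a_1)<I(0)/P$. Then $w\ge w(0)>\lambda_1$. Fix $t$ and define $a_0$ by $x(t,a_0)=x_*$, so that $\lambda=f_0(a_0)$.

If $a_0>a_1$, then $\lambda\le\lambda_1$, and (14) gives
$$w-\lambda_1\le Cv. \tag{15}$$

Suppose instead that $a_0\le a_1$. On $(0,a_1]$ we have $\xi(x)=|k_-|^{-1}\ln x+O(1)$. Lemma 3 therefore gives $x(t,a)\ge ca/a_0$ for $a<a_0$. Put $s=\ln(P/a_0)$. Integrating this inequality over the level sets of $f_0$, we get
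$$\int_0^{x_*}(f-\lambda)\,dx\ge\frac c{a_0}\int_0^{a_0}(f_0-\lambda)\,da=cD(s).$$
By (13), $D(s)\le Cv$. For $n=\lceil s\rceil$ we have
$$D(n)\le eD(s),\qquad 0\le G(n)-G(s)\le eD(s),\qquad G(s)-\lambda=D(s).$$
Together with (14), these give
$$D(n)+|w-G(n)|\le Cv. \tag{16}$$

*Step 3: the time of existence.* At each time either (15) holds, or (16) holds for some $n\ge1$. With (14) this yields
$$1\le C\dot w\,\Big[\frac1{(w-\lambda_1)^2}+\sum_{n\ge1}\frac1{(D(n)+|w-G(n)|)^2}\Big].$$
Integrating in time, we get
$$T^*\le C\Big[\frac1{w(0)-\lambda_1}+\sum_{n\ge1}\frac2{D(n)}\Big]<\infty.$$

Finally, let $G$ be convex for large $s$ and suppose that (9) fails. Then $G\to\infty$, and convexity gives $G(s)\le2sG'(s)$ for large $s$. So (12) holds. The other implication is Theorem 1. ∎

For example, if $f_0(a)=\ln^q(P/a)$, then $G(s)\sim s^q$ and $G'(s)\sim qs^{q-1}$. **This flow blows up in finite time exactly when $q>2$.** Its initial vorticity lies in $L^p_{\rm loc}$ for every $p<\infty$.

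For $0<q\le2$ the solution is global, but (15) and (16) bound $v$ from below on any bounded range of $w$. Then (14) forces $w\to\infty$, and hence $\|h\|_1\to\infty$. Thus both kinds of blow-up in the trichotomy of Jeong and Said occur.

Condition (9) cannot be weakened, for any pitch of the spiral.

**Corollary 1.** *Let $b>0$, and let $\Gamma$ be positive and nondecreasing on $[1,\infty)$. All $2\pi$-periodic data $h_0\in L^1$ with $G=O(\Gamma)$ give global solutions if and only if $\int_1^\infty s\,ds/\Gamma(s)=\infty$.*

*Proof.* Sufficiency is Theorem 1. If the integral converges, the numbers $\varepsilon_n=4^n/\Gamma(2^n)$, $n\ge0$, are summable. So are
$$e_n=\sum_{j\ge0}2^{-|n-j|/2}\varepsilon_j\ge\varepsilon_n,$$
and the ratio $e_{n+1}/e_n$ lies between $2^{-1/2}$ and $2^{1/2}$.

Let $F$ be continuous, with $F=0$ on $[0,1]$ and $F'=2^n/e_n$ on $(2^n,2^{n+1})$. For $s\ge1$ and $u\ge0$ we have, almost everywhere,
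$$F(s)\le2\Gamma(s),\qquad F'(s)\le\Gamma(s),\qquad F'(s)\le F'(s+u)\le C(1+u)^{3/2}F'(s).$$
Take $m=4$ and the front $f_0(a)=F(\ln(P/a))$. Then $G'(s)=\int_0^\infty F'(s+u)e^{-u}\,du$ lies between $F'(s)$ and $CF'(s)$. Hence $G=F+G'\le C\Gamma$ and $\int_1^\infty ds/G'\le\sum e_n<\infty$. Theorem 2 gives blow-up. ∎

## 3. Cyclonic vortices

In a planar nondivergent flow with constant Coriolis parameter, the Coriolis force is a gradient and is absorbed by the pressure. The results above therefore hold unchanged in this model of the atmosphere, with $h$ the relative vorticity. For $b>0$ the spirals wind inwards anticlockwise, like the bands of a northern cyclone, and I call positive vorticity cyclonic.

### 3.1. *Initial conditions for intensification*

By Theorem 1, blow-up requires cyclonic vorticity strong enough to violate (9). If the cyclonic vorticity is bounded, the disturbance dies out, however singular its anticyclonic part may be. Jeong and Said proved such relaxation for data bounded on both sides.

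**Corollary 2.** *Let $b>0$ and $m\ge1$, and let $h_0\in L^1$ be bounded above. Then the solution is global, and its velocity tends in $L^2_{\rm loc}$ to a rigid rotation as $t\to\infty$.*

*Proof.* Theorem 1 applies. The circulation $I$ increases to a finite limit $I_\infty$, and $\|h\|_1$, $\|V\|_\infty$ and $\|Q\|_\infty$ are bounded.

By (6), $\|V\|_2^2$ is integrable in time. By (7), its time derivative is $\int(4V^3-2VQ)$, which is bounded. Hence $\|V\|_2\to0$. The mean of $H$ is $I/(4P)$, so $H\to I_\infty/(4P)$ uniformly. The claim follows from (1). ∎

This is a rigorous form of the asymmetry proposed by Majumdar (2003). It is decided by the sign of the vorticity relative to the winding of the spiral, and the Coriolis force plays no part in it. A reflection reverses both the sign and the winding.

### 3.2. *Structure of the vortex*

Let $m\kappa>4$. Prandtl's sheet (Alexander's, if $m>1$) is the solution
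$$h=\frac1{2k(T-t)}\,\delta\Big(\varphi-\varphi_*+\frac{K(0)}k\ln(T-t)\Big). \tag{17}$$
Define
$$\gamma=\frac{k_+}k,\qquad \nu=2\kappa k_+=\frac\gamma{\gamma-1}.$$
These constants are explicit from (4). Since $k_-<0$, we have $\gamma>2$ and $1<\nu<2$. Also $\nu-1=2\kappa k$.

Call $h_0\in L^1$ a *layer* of width $d<P$ if $f_0(a)=h_0(-a)$ is positive on $(0,d)$ and zero on $(d,P)$. It need not be monotone. Put
$$\rho_0(a)=\frac1{I(0)}\int_0^af_0,\qquad \ell(t)=x(t,d).$$
Thus $\rho_0$ is the fraction of the circulation lying within $a$ of the edge $\varphi=0$, and $\ell$ is the width at time $t$.

**Theorem 3.** *Let $m\kappa>4$.*

(a) *Let $\nu<\vartheta\le2$ and $\mu=(\vartheta-\nu)/(\nu-1)$. There is $\varepsilon=\varepsilon(b,m,\vartheta)>0$ such that every layer with $\int_0^d\rho_0^{-\vartheta}\,da\le\varepsilon$ has $T^*<\infty$ and collapses onto the sheet (17). More precisely, for some $\varphi_*$, each of*
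$$\ell(t),\qquad 2k(T^*-t)I(t)-1,\qquad X_0(t)+\frac{K(0)}k\ln(T^*-t)-\varphi_*$$
*is $O((T^*-t)^\mu)$ as $t\to T^*$. For every $p<\gamma$ there are such layers in $L^p$.*

(b) *If $0\le h_0\in L^p$ with $p>\gamma$ and $h_0\ne0$, then no translates of $h(t)/I(t)$ converge weakly to $\delta$ as $t\to T^*$.*

*Proof of (a).* In this proof $J(t,a)$ denotes $x_a(t,a)$. For $0<a<d$ put $M=\int_0^af_0J\,da'$ and $\rho=M/I$. The function $K'$ is Lipschitz on each side of $0$, so inside the layer
$$V=k_+(I-M)+k_-M+O(\ell I)=k_+I-M/\kappa+O(\ell I).$$
Introduce the time $\tau=\kappa^{-1}\int_0^tI\,dt'$. By (3),
$$\partial_\tau\ln J=\nu-2\rho+O(\ell).$$
Multiply by $f_0J=I\rho_a$ and integrate over $(0,a)$, $(a,d)$ and $(0,d)$ in turn. This gives
$$\partial_\tau\ln M=\nu-\rho+O(\ell),\qquad \partial_\tau\ln(I-M)=\nu-1-\rho+O(\ell),$$
$$\partial_\tau\ln I=\nu-1+O(\ell). \tag{18}$$
Consequently
$$\partial_\tau\ln\frac\rho{1-\rho}=1+O(\ell),\qquad \partial_\tau\ln\frac J{(1-\rho)^2}=\nu+O(\ell). \tag{19}$$
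The implied constants depend only on $b$ and $m$.

As long as $\int_0^\tau\ell\,d\tau'\le1$, the first equation in (19) gives
$$\frac{1-\rho_0}{1-\rho}\ge c\,(1-\rho_0+e^\tau\rho_0)\ge c\max(1,e^\tau\rho_0)\ge c\,(e^\tau\rho_0)^{\vartheta/2}.$$
The second then gives $J\le Ce^{(\nu-\vartheta)\tau}\rho_0^{-\vartheta}$. Hence
$$\ell=\int_0^dJ\,da\le C\varepsilon\,e^{-(\vartheta-\nu)\tau}. \tag{20}$$
For small $\varepsilon$ this implies $\int_0^\tau\ell\,d\tau'\le1/2$. By continuity, (20) holds throughout the life of the solution.

By (18), $I=\|h\|_1$ is comparable to $I(0)e^{(\nu-1)\tau}$. Moreover $\tau\to\infty$ as $t\to T^*$. This follows from the continuation criterion if $T^*<\infty$, and from $I\ge I(0)$ otherwise. So $T^*=\kappa\int_0^\infty d\tau/I$ is finite, and $T^*-t$ is comparable to $1/I$.

Now (20) reads $\ell=O((T^*-t)^\mu)$. The other two estimates follow by integrating
$$\frac d{dt}\frac1I=-2k+O(\ell),\qquad \dot X_0=2I\big(K(0)+O(\ell)\big).$$

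Given $1\le p<\gamma$, choose $\alpha$ with $1/\gamma<\alpha<1/p$, and take $f_0=a^{-\alpha}$ on $(0,d)$. Then $h_0\in L^p$ and $\nu(1-\alpha)<1$. Choose $\vartheta\in(\nu,2]$ with $\vartheta(1-\alpha)<1$. Then
$$\int_0^d\rho_0^{-\vartheta}\,da=\frac d{1-\vartheta(1-\alpha)},$$
which is at most $\varepsilon$ when $d$ is small.

*Proof of (b).* We may take $p$ finite. Suppose that such convergence holds. The corresponding translates of $V/I$ converge to $K'$ boundedly and almost everywhere. By (5) and (6), $\dot I/I^2\to2k$. Hence $T^*<\infty$, $I\to\infty$, and $\ln I=(2k+o(1))\int_0^tI\,dt'$.

Lemma 1 gives $V\le k_+I$, so $J\le I^{\gamma+o(1)}$ by (3). Hölder's inequality now yields
$$I^p\le P^{p-1}\int h^p=P^{p-1}\int h_0^pJ\,da\le C\,I^{\gamma+o(1)}.$$
This contradicts $p>\gamma$. ∎

Since $\gamma>2$, a sheet can form from a flow of locally finite enstrophy. By (1), the limiting flow has two streams in contact along the sheet, with radial velocities $-rk_+I<0$ and $-rk_-I>0$. Their mean velocity satisfies
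$$\frac{u^r}{u^\theta}=-\frac k{2K(0)+bk},\qquad u^\theta>0. \tag{21}$$
So the vortex turns anticlockwise and converges, with a constant ratio of radial to cross-radial velocity. This constancy was the hypothesis of Majumdar (2003). Here it follows from the dynamics, and the ratio depends only on $b$ and $m$.

## 4. Conclusion

Among ideal planar flows with spiral symmetry, the divergence of $\int^\infty s\,ds/G(s)$ is the optimal condition on the size of the vorticity that excludes blow-up. It involves only cyclonic vorticity, and it places the threshold at the square of the logarithm. For fronts with convex $G$ and $m(1+b^2)>4$, it is both necessary and sufficient. In the same range of $m$ and $b$, cyclonic layers in $L^p$ can collapse onto Prandtl's spiral when $p<\gamma$, and cannot when $p>\gamma$.

The spiral symmetry is assumed in the initial data, and I have not derived it from straight jets. The flows have infinite energy, and uniqueness is asserted only within the symmetric class. Viscosity, moisture and vertical motion are absent, so the results describe an idealized mechanism for an initial vortex and not a mature storm. The case $p=\gamma$ and the shape of the blow-up for weaker singularities remain open.

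## References

Alexander, R. C. (1971). Family of similarity flows with vortex sheets. *Phys. Fluids* 14, 231–239.

Bennett, C., DeVore, R. A. and Sharpley, R. (1981). Weak-$L^\infty$ and BMO. *Ann. of Math.* 113, 601–611.

Cho, M. (2023). Long-time behavior of logarithmic spiral vortex sheets with two branches. arXiv:2312.02072.

Cieślak, T., Kokocki, P. and Ożański, W. S. (2024). Well-posedness of logarithmic spiral vortex sheets. *J. Differential Equations* 389, 508–539.

Constantin, A. and Escher, J. (1998). Wave breaking for nonlinear nonlocal shallow water equations. *Acta Math.* 181, 229–243.

Elgindi, T. M., Murray, R. W. and Said, A. R. (2023). Wellposedness and singularity formation beyond the Yudovich class. arXiv:2312.17610.

Elling, V. and Gnann, M. V. (2019). Variety of unsymmetric multibranched logarithmic vortex spirals. *European J. Appl. Math.* 30, 23–38.

Jeong, I.-J. and Said, A. R. (2024). Logarithmic spirals in 2d perfect fluids. *J. Éc. polytech. Math.* 11, 655–682.

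Majumdar, K. (2003). An investigation into the vortex formation in a turbulent fluid with an application in tropical storm generation. arXiv preprint, October 2003.

Pólya, G. (1922). On the mean-value theorem corresponding to a given linear homogeneous differential equation. *Trans. Amer. Math. Soc.* 24, 312–324.

Prandtl, L. (1922). Über die Entstehung von Wirbeln in der idealen Flüssigkeit. In *Vorträge aus dem Gebiete der Hydro- und Aerodynamik (Innsbruck 1922)*. Springer.
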